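# Viscous heating as damping: a short proof of the density–temperature blow-up criterion in two dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fang, Zi and Zhang proved that a strong solution of the full compressible Navier–Stokes equations in a bounded planar domain, with vacuum allowed, continues as long as its density and temperature stay bounded. We give a shorter proof of the same theorem. If the energy of $\dot\theta$ is weighted by a suitable decreasing function of $\theta$, the viscous heating becomes a damping term. One linear Gronwall inequality then bounds the material derivatives of velocity and temperature together, with no intermediate $H^1$ estimates. The only elliptic theory used is the classical $L^p$ theory.

## 1. Introduction

### The theorem

Let $\Omega\subset\mathbb R^2$ be a bounded smooth domain, and write $\dot\phi=\phi_t+u\cdot\nabla\phi$. We consider

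$$
\rho_t+\operatorname{div}(\rho u)=0,\qquad
\rho\dot u=Lu-\nabla P,\qquad
c_v\rho\dot\theta=\kappa\Delta\theta+Q-P\operatorname{div}u, \tag{1}
$$

with $u=0$ and $\theta=0$ on $\partial\Omega$. Here

$$
P=R\rho\theta,\qquad L=\mu\Delta+(\lambda+\mu)\nabla\operatorname{div},\qquad
Q=\tfrac\mu2|\nabla u+\nabla u^{\top}|^2+\lambda(\operatorname{div}u)^2 .
$$

The constants satisfy $\mu,\kappa,c_v,R>0$ and $\lambda+\mu\ge0$.

Fix $q\in(2,\infty)$. A *strong solution* on $[0,T]$ is a solution with

$$
\begin{gathered}
0\le\rho\in C([0,T];W^{1,q}),\qquad
u,\theta\in C([0,T];H^1_0\cap H^2)\cap L^2(0,T;W^{2,q}),\\
u_t,\theta_t\in L^2(0,T;H^1_0),\qquad
\sqrt\rho\,u_t,\ \sqrt\rho\,\theta_t\in L^\infty(0,T;L^2).
\end{gathered}\tag{2}
$$

Data $0\le\rho_0\in W^{1,q}$ and $u_0,\theta_0\in H^1_0\cap H^2$ are *admissible* if

$$
Lu_0-\nabla P_0=\sqrt{\rho_0}\,g_1,\qquad
\kappa\Delta\theta_0+Q_0=\sqrt{\rho_0}\,g_2
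\qquad\text{for some }g_1,g_2\in L^2, \tag{3}
$$

where $P_0,Q_0$ are $P,Q$ evaluated at the data. Admissible data generate a unique local strong solution. This is the local theory of Cho and Kim [4], in the planar form stated in [5, Proposition 1.1]. It is part of the setting of the theorem, since it defines the maximal existence time $T^*$.

**Theorem** (Fang–Zi–Zhang [5]). *Let $(\rho,u,\theta)$ be the strong solution with admissible data. If $T^*<\infty$, then*

$$
\lim_{T\to T^*}\ \sup_{0\le t\le T}\big(\|\rho(t)\|_{L^\infty}+\|\theta(t)\|_{L^\infty}\big)=\infty .
$$

### Previous results

In three dimensions, Sun, Wang and Zhang [9] proved a criterion in terms of $\rho$, $1/\rho$ and $\theta$ when $\lambda<7\mu$. Wen and Zhu [11] allowed vacuum in $\mathbb R^3$ when $\lambda<3\mu$. Feireisl, Wen and Zhu [6] removed these viscosity restrictions and weakened the temperature bound to an integral one, for the Cauchy problem and for insulated boundaries. Basarić, Feireisl and Mizerová [3] treated inhomogeneous Dirichlet data with positive density, assuming also that $u$ is bounded. In two dimensions, Y. Wang [10] proved a criterion in terms of $\|\operatorname{div}u\|_{L^1_tL^\infty_x}$ for insulated boundaries.

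For the theorem above, the simplest proof I know of is the original one. After basic energy estimates for $u$ and $\theta$, it has four stages:

1. An $H^1$ estimate for $u$ and an $H^1$ estimate for $\theta$. The latter is the "crucial estimate" of [5], and requires integrating $Q\theta_t$ by parts in time.
2. Hoff's estimate for $\dot u$, closed together with stage 1.
3. A separate estimate for $\dot\theta$, using the bounds already obtained.
4. An estimate for $\nabla\rho$, using BMO regularity for elliptic systems [1] and a logarithmic BMO inequality.

The later proofs in [3] and [10] also pass through both estimates of stage 1.

### What is new

The obstacle to estimating $\dot\theta$ directly is the derivative of the heating, which produces the term $\int\sqrt Q\,|\dot\theta|\,|\nabla\dot u|$. We differentiate $\int\rho f(\theta)\dot\theta^2$ instead of $\int\rho\dot\theta^2$, with $f(\theta)=(\mathrm{const}+\theta)^{-1/2}$. The derivative of the weight supplies the dissipation $\int Q\dot\theta^2$, which absorbs this term. To my knowledge the resulting inequality (12) is new.

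It removes stage 1 and the basic energy estimate for $\theta$ entirely, and merges stages 2 and 3 into one linear Gronwall inequality. In stage 4, we replace the two BMO theorems by a short cutoff argument. The theorem is proved at full strength, including vacuum, the endpoint $\lambda+\mu=0$, and every $q>2$.

Several ideas are borrowed. The operator $D$ below and the estimate for $\dot u$ are Hoff's [7]. The splitting $u=v+w$ and the logarithmic Gronwall argument for $\nabla\rho$ are from Sun, Wang and Zhang [8]. Weighting a derivative by a function of a bounded unknown is in the spirit of Bernstein's method.

### Standard tools

We write $\int=\int_\Omega dx$ and $\|\cdot\|_p=\|\cdot\|_{L^p(\Omega)}$. Besides standard facts about Sobolev spaces, we use the following.

**(E) Elliptic estimates** ([2]; see also [8, §2]). For $1<p<\infty$, both $L$ and $\Delta$ are isomorphisms $W^{2,p}\cap W^{1,p}_0\to L^p$. Moreover $\|L^{-1}\nabla\pi\|_{W^{1,p}}\le C\|\pi\|_p$.

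**(I) Gagliardo–Nirenberg inequalities.** We have $\|\phi\|_4^2\le C\|\phi\|_2\|\phi\|_{H^1}$ and $\|\nabla\phi\|_4^2\le C\|\phi\|_\infty\|\phi\|_{H^2}$.

**(T) Linear transport** (the method of characteristics; cf. [4]). Let $u\in L^\infty(0,T;H^1_0\cap H^2)\cap L^2(0,T;W^{2,q})$ and $\rho_0\in W^{1,q}$. The continuity equation has a unique bounded solution. It lies in $C([0,T];W^{1,q})$ and satisfies

$$
\|\nabla\rho(t)\|_q\le\|\nabla\rho_0\|_q+C_q\int_0^t\big(\|\nabla u\|_\infty\|\nabla\rho\|_q+\|\rho\|_\infty\|\nabla^2u\|_q\big)\,ds .
$$

**Standing assumption.** Suppose, for a contradiction, that $T^*<\infty$ and that $\rho\le M$ and $|\theta|\le M$ on $[0,T^*)\times\Omega$. Constants may depend on the solution, on $M$ and on $T^*$, but not on $t<T^*$. In particular $|P|\le C\rho\le C$. We abbreviate

$$
z=\dot\theta,\qquad G=1+|\nabla u|,\qquad h=Q-P\operatorname{div}u .
$$

## 2. The differentiated equations

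Let $S=\mu(\nabla u+\nabla u^\top)+\lambda(\operatorname{div}u)I$, so that $Lu=\operatorname{div}S$ and $Q=S:\nabla u$. If $A$ is the trace-free symmetric part of $\nabla u$, then

$$
S=2\mu A+(\lambda+\mu)(\operatorname{div}u)I,\qquad Q=2\mu|A|^2+(\lambda+\mu)(\operatorname{div}u)^2 .
$$

Hence $Q\ge0$ and $|S|\le C\sqrt Q$, also when $\lambda+\mu=0$.

Let $D\phi=\phi_t+\operatorname{div}(\phi u)=\dot\phi+\phi\operatorname{div}u$, acting componentwise. The product rule gives

$$
D(\phi\psi)=\psi D\phi+\phi\dot\psi,\qquad
(\partial_j\phi)^{\boldsymbol\cdot}=\partial_j\dot\phi-\partial_ju\cdot\nabla\phi,\qquad
D\operatorname{div}F=\operatorname{div}\big(DF-(F\cdot\nabla)u\big).
$$

Since $D\rho=0$, we have $DP=R\rho z$. Apply $D$ to the last two equations of (1), taking for $F$ the rows of $S-PI$ and then $\kappa\nabla\theta$. This gives

$$
D(\rho\dot u)=L\dot u+\operatorname{div}E_1,\qquad |E_1|\le C(\rho|z|+G^2), \tag{4}
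$$

$$
c_vD(\rho z)=\kappa\Delta z+\operatorname{div}E_2+Dh,\qquad |E_2|\le CG|\nabla\theta|. \tag{5}
$$

Also $Dh=(2S-PI):(\nabla u)^{\boldsymbol\cdot}+(Q-R\rho z)\operatorname{div}u$, so

$$
|Dh|\le C(\sqrt Q+\rho)(|\nabla\dot u|+G^2)+C\rho|z|G. \tag{6}
$$

These computations hold in distributions on $(0,T)\times\Omega$ for every $T<T^*$, because $\nabla u,\nabla\theta,P\in H^1((0,T)\times\Omega)$ by (2). The class (2) also gives $\dot u,z\in L^2(0,T;H^1_0)$. The right sides of (4) and (5) lie in $L^2(0,T;H^{-1})$; for $Dh$, use $L^{4/3}\subset H^{-1}$.

The following lemma justifies testing (4) and (5) in the presence of vacuum.

**Lemma 1.** *Let $T<T^*$, and let $a$ be a smooth function of $\theta\in[-M,M]$. Suppose $\phi\in L^2(0,T;H^1_0)$ and $D(\rho\phi)\in L^2(0,T;H^{-1})$. Then $\int\rho a\phi^2$ agrees almost everywhere with an absolutely continuous function on $[0,T]$, and*

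$$
\frac d{dt}\int\rho a\phi^2=2\langle D(\rho\phi),a\phi\rangle+\int\rho\dot a\,\phi^2 .
$$

*Proof.* Write $g^+=g(\cdot+\tau)$ for a time shift and $[g]=g^+-g$. We have the algebraic identity

$$
[\rho a\phi^2]=[\rho\phi]\,(a\phi+a^+\phi^+)+\big([\rho a]-(a+a^+)[\rho]\big)\phi\phi^+ .
$$

Here $(\rho\phi)_t\in L^2_tH^{-1}$ and $a\phi\in L^2_tH^1_0$. Also $\rho_t,(\rho a)_t\in L^\infty_tL^2$, the function $a$ is continuous, and $\phi\phi^+\to\phi^2$ in $L^1_tL^2$. So we may integrate over $\Omega$, divide by $\tau$ and let $\tau\to0$. In distributions,

$$
\frac d{dt}\int\rho a\phi^2=2\langle(\rho\phi)_t,a\phi\rangle+\int(\rho a_t-\rho_ta)\phi^2\ \in L^1(0,T).
$$

Integration by parts gives $2\langle\operatorname{div}(\rho u\phi),a\phi\rangle=-\int(\rho_ta+\rho u\cdot\nabla a)\phi^2$, and the formula follows. ∎

## 3. The main estimate

**Proposition 2.** *We have $\sqrt\rho\,\dot u,\sqrt\rho\,\dot\theta\in L^\infty(0,T^*;L^2)$ and $\dot u,\dot\theta\in L^2(0,T^*;H^1_0)$.*

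*Proof.* Put

$$
X=\int(\rho z^2+G^4),\qquad J=\int\rho z^2G,\qquad
W=\big(|\nabla z|^2+z^2|\nabla\theta|^2+z^2Q\big)^{1/2}.
$$

All integrals below are finite for almost every $t$, by (2). Applying (E) to the temperature equation, and then (I) with $|\theta|\le M$, gives

$$
\|\theta\|_{H^2}^2+\|\nabla\theta\|_4^4\le CX,\qquad\text{hence}\qquad \|E_1\|_2^2+\|E_2\|_2^2\le CX. \tag{7}
$$

**Step 1: velocity.** Lemma 1 with $a=1$, equation (4) and Young's inequality give

$$
\frac d{dt}\int\rho|\dot u|^2+\mu\|\nabla\dot u\|_2^2\le CX. \tag{8}
$$

**Step 2: temperature.** Let $\Theta=1+M+\theta\in[1,1+2M]$ and $f=\Theta^{-1/2}$. Primes denote derivatives in $\theta$. By Lemma 1, equation (5) and the temperature equation,

$$
c_v\frac d{dt}\int\rho fz^2
=2\langle\kappa\Delta z+\operatorname{div}E_2+Dh,\ fz\rangle+\int(\kappa\Delta\theta+h)f'z^2 .
$$

Integrating by parts, we obtain

$$
c_v\frac d{dt}\int\rho fz^2+\int\Gamma
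=\int\big(2fz\,Dh-2E_2\cdot\nabla(fz)-f'z^2P\operatorname{div}u\big), \tag{9}
$$

where

$$
\begin{aligned}
\Gamma&=\kappa\big(2f|\nabla z|^2+4f'z\nabla\theta\cdot\nabla z+f''z^2|\nabla\theta|^2\big)-f'z^2Q\\
&=\frac{2\kappa}{\Theta^{1/2}}\Big|\nabla z-\frac{z\nabla\theta}{2\Theta}\Big|^2
+\frac{\kappa z^2|\nabla\theta|^2}{4\Theta^{5/2}}+\frac{z^2Q}{2\Theta^{3/2}} .
\end{aligned}
$$

Thus $\Gamma\ge3\delta W^2$ for a constant $\delta>0$.

Now use (6), together with $|z|\sqrt Q\le W$ and $|\nabla(fz)|\le CW$. The integrand on the right of (9) is at most

$$
C(W+\rho|z|)(|\nabla\dot u|+G^2)+CW|E_2|+C\rho z^2G .
$$

By Young's inequality and (7),

$$
c_v\frac d{dt}\int\rho fz^2+2\delta\|W\|_2^2\le C\big(\|\nabla\dot u\|_2^2+X+J\big). \tag{10}
$$

To bound $J$, multiply the temperature equation in (1) by $z|z|$:

$$
c_v\int\rho|z|^3=-2\kappa\int|z|\nabla\theta\cdot\nabla z+\int hz|z|\le C\big(\|W\|_2^2+J\big).
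$$

Hölder's inequality then gives

$$
J\le\Big(\int\rho|z|^3\Big)^{2/3}\Big(\int\rho G^3\Big)^{1/3}\le C\big(\|W\|_2^2+J\big)^{2/3}X^{1/3}. \tag{11}
$$

So $J\le\varepsilon\|W\|_2^2+C_\varepsilon X$ for every $\varepsilon>0$. With $\varepsilon$ small, (10) becomes

$$
\boxed{\ c_v\frac d{dt}\int\rho fz^2+\delta\|W\|_2^2\le C_1\big(\|\nabla\dot u\|_2^2+X\big).\ } \tag{12}
$$

**Step 3: closing the estimate.** Let $K=(C_1+1)/\mu$ and

$$
Y=1+\int\rho\big(K|\dot u|^2+c_vfz^2\big).
$$

Split the velocity as

$$
u=v+w,\qquad v=L^{-1}\nabla P,\qquad w=L^{-1}(\rho\dot u).
$$

By (E), $\|\nabla v\|_4\le C$ and $\|w\|_{H^2}^2\le CY$. By (I),

$$
\|\nabla w\|_4^4\le C\|\nabla w\|_2^2\|w\|_{H^2}^2\le C(1+\|\nabla u\|_2^2)Y .
$$

Hence $X\le C(1+\|\nabla u\|_2^2)Y$. Adding $K$ times (8) to (12) gives

$$
\frac{dY}{dt}+\|\nabla\dot u\|_2^2+\delta\|\nabla z\|_2^2\le C(1+\|\nabla u\|_2^2)\,Y. \tag{13}
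$$

Multiplying the momentum equation by $u$ gives

$$
\frac d{dt}\int\rho|u|^2+\mu\|\nabla u\|_2^2\le C\|P\|_2^2\le C.
$$

So the coefficient in (13) is integrable on $(0,T^*)$. By Lemma 1, $Y$ is absolutely continuous on each $[0,T]$ with $T<T^*$, and in particular $Y(0)<\infty$. Gronwall's inequality completes the proof. ∎

## 4. The density gradient

The next estimate is known, and is usually deduced from BMO theory as in [5, 8]. We derive it from (E).

**Lemma 3.** *If $\pi\in W^{1,q}$ and $v=L^{-1}\nabla\pi$, then*

$$
\|\nabla v\|_\infty\le C(1+\|\pi\|_\infty)\log(e+\|\nabla\pi\|_q),\qquad C=C(\Omega,q,\lambda,\mu).
$$

*Proof.* Let $\alpha=1-2/q$, so that $W^{2,q}\subset C^{1,\alpha}(\overline\Omega)$. Fix $x\in\Omega$. For $0<r\le r_0:=\frac13\operatorname{diam}\Omega$, let $B_r=B(x,r)$. Choose $\eta_r\in C_c^\infty(B_r)$ equal to $1$ on $B_{r/2}$, with $|\nabla^k\eta_r|\le Cr^{-k}$ for $k=0,1,2$. We first show that

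$$
|\nabla v(x)|\le Cr^{-2/q}\|\pi\|_q+Cr^\alpha\|\nabla\pi\|_{L^q(\Omega\cap B_r)}. \tag{14}
$$

Extend $v$ by zero outside $\Omega$. Put $b=v(x)$ if $B_r\subset\Omega$, and $b=0$ otherwise. In both cases $v$ takes the value $b$ in $B_r$. Morrey's inequality and (E) therefore give

$$
\|v-b\|_{L^q(B_r)}\le Cr\|\nabla v\|_q\le Cr\|\pi\|_q .
$$

The function $V=\eta_r(v-b)$ vanishes on $\partial\Omega$, so

$$
\|V\|_{W^{2,q}}\le C\|LV\|_q\le Cr^{-1}\|\pi\|_q+C\|\nabla\pi\|_{L^q(\Omega\cap B_r)} .
$$

Since $\Omega$ is connected and not contained in $B_r$, there is a point $y\in\Omega\cap\partial B_r$. At this point $\nabla V(y)=0$. Thus $|\nabla v(x)|=|\nabla V(x)-\nabla V(y)|\le Cr^\alpha\|V\|_{W^{2,q}}$, which proves (14).

Now let $r_j=2^{-j}r_0$ and write

$$
\pi=\sum_{j=0}^N\pi_j+\eta_{r_N}\pi,\qquad
\pi_0=(1-\eta_{r_0})\pi,\qquad \pi_j=(\eta_{r_{j-1}}-\eta_{r_j})\pi\quad(j\ge1).
$$

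Each $\pi_j$ vanishes on $\Omega\cap B_{r_{j+1}}$ and has $\|\pi_j\|_q\le Cr_j^{2/q}\|\pi\|_\infty$. The last piece obeys the same bound with $j=N$, and equals $\pi$ on $\Omega\cap B_{r_{N+1}}$. Apply (14) to each piece with the corresponding radius, and sum:

$$
|\nabla v(x)|\le C(N+2)\|\pi\|_\infty+C2^{-\alpha N}\|\nabla\pi\|_q .
$$

Finally, take the least $N$ with $2^{\alpha N}\ge e+\|\nabla\pi\|_q$. ∎

We return to the splitting $u=v+w$. Proposition 2 bounds $\|w\|_{H^2}$, hence $\|\nabla u\|_4$ and $X$. By (7), it also bounds $\|\theta\|_{H^2}$. Put

$$
Z=e+\|\nabla\rho\|_q,\qquad m=1+\|\nabla\dot u\|_2\in L^2(0,T^*).
$$

Then $\|\nabla P\|_q\le CZ$ and $\|w\|_{W^{2,q}}\le C\|\dot u\|_q\le Cm$. By (E) and Lemma 3,

$$
\|u\|_{W^{2,q}}\le CmZ,\qquad\|\nabla u\|_\infty\le Cm\log Z .
$$

So (T) gives $Z(t)\le Z(0)+C\int_0^tmZ\log Z\,ds$. If $\overline Z$ denotes the right side, then $\frac d{dt}\log\log\overline Z\le Cm$. Therefore

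$$
\sup_{t<T^*}\|\rho(t)\|_{W^{1,q}}<\infty. \tag{15}
$$

## 5. Continuation past $T^*$

All time norms in this section are over $(0,T^*)$.

**Bounds.** Proposition 2, (15) and (E) give $u\in L^\infty_tH^2\cap L^2_tW^{2,q}$. Hence $h\in L^\infty_tL^q$, and (E) gives $\theta\in L^\infty_tH^2\cap L^2_tW^{2,q}$. It follows that $u\cdot\nabla u$ and $u\cdot\nabla\theta$ lie in $L^\infty_tH^1_0$. By Proposition 2, $u_t$ and $\theta_t$ then satisfy the bounds in (2) up to $T^*$.

**Continuity at $T^*$.** By (T), $\rho\in C([0,T^*];W^{1,q})$. The functions $u,\theta$ lie in $C([0,T^*];H^1_0)$ and are bounded in $H^2$, so they lie in $C([0,T^*];W^{1,4})$. Hence $\nabla P,h\in C([0,T^*];L^2)$. By (4)–(6) and (15),

$$
\rho\dot u,\ \rho\dot\theta\in L^2_tH^1_0\cap H^1_tH^{-1}\subset C([0,T^*];L^2).
$$

Applying (E) to (1) gives $u,\theta\in C([0,T^*];H^2)$. So the solution is strong on the closed interval $[0,T^*]$.

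**Compatibility.** At almost every $t<T^*$, the solution satisfies (3) with

$$
g_1=\sqrt\rho\,\dot u,\qquad g_2=\sqrt\rho\,(c_v\dot\theta+R\theta\operatorname{div}u).
$$

These functions are bounded in $L^2$, so they converge weakly along a sequence of such times $t_k\uparrow T^*$. The left sides of (3) converge in $L^2$, and $\sqrt{\rho(t_k)}\to\sqrt{\rho(T^*)}$ uniformly. Thus $(\rho,u,\theta)(T^*)$ is admissible.

The local solution starting from these data extends $(\rho,u,\theta)$ as a strong solution beyond $T^*$. This contradicts maximality and proves the theorem. ∎
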